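\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dep}{dep}
\renewcommand{\epsilon}{\varepsilon}

\title{Zero-Free Quantum Partition Functions Beyond Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
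Yao, Yin and Zhang showed that zero-free quantum partition functions of bounded-degree local Hamiltonians can be approximated in deterministic polynomial time, under any tensorized measurement.

We remove the bound on the degree. Our deterministic algorithm runs in polynomial time for all $k$-local Hamiltonians with bounded total interaction strength at each site, including long-range and mean-field models, in any well-shaped region free of zeros. For this class, the earlier algorithms were quasi-polynomial, or randomized and stated for high temperature.

We also show that zero-freeness alone is not enough. Unless $\mathrm{FPT}=\mathrm{W}[1]$, the problem has no polynomial-time algorithm once the strength may be $\omega(\log n)$, even for $4$-local Hamiltonians on $n$ qubits.
\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ sites of dimension $q$ and a Hamiltonian $H=\sum_jH_j$ whose terms act on at most $k$ sites each. Let $\Op=\bigotimes_v\Op_v$ be a tensor product of nonzero positive semidefinite matrices, called a \emph{tensorized measurement}. The \emph{partition function} at inverse temperature $\beta\in\C$ is
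\[
Z_{H,\Op}(\beta)=\Tr\big[\exp(-\beta H)\,\Op\big].
\]
The choice $\Op=I$ gives the usual partition function. Other choices describe external fields, measurement outcomes and Loschmidt amplitudes.

Barvinok's interpolation method~\cite{Bar} approximates a partition function in a region without zeros, using logarithmically many Taylor coefficients of its logarithm. Computing these directly takes quasi-polynomial time. Patel and Regts~\cite{PR} computed them in polynomial time for graph polynomials on graphs of bounded degree. For quantum systems, Harrow, Mehraban and Soleimanifar~\cite{HMS} gave a quasi-polynomial algorithm, and Mann and Helmuth~\cite{MH} gave a polynomial one for bounded degree and high temperature. Yao, Yin and Zhang~\cite{YYZ} then proved that zero-freeness suffices whenever each site lies in at most $d=O(1)$ terms. Their algorithm lists connected sets of terms, and it takes time $(n/\epsilon)^{O(\log d)}$ for relative error $\epsilon$.

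Systems with power-law or mean-field interactions have unbounded degree, but bounded total interaction at each site. For long-range quantum systems at high temperature, S\'anchez-Segovia, Schneider and Alhambra~\cite{SSA} obtained a deterministic quasi-polynomial algorithm. \emph{Randomized} polynomial-time algorithms that sample a convergent cluster expansion were found by Putterman, Zlokapa and Cotler~\cite{PZC} and by S\'anchez-Segovia and Alhambra~\cite{SA}. Most recently, Yin and Zhang~\cite{YZ} obtained deterministic polynomial-time algorithms without degree bounds for \emph{classical} spin systems with pairwise interactions. To our knowledge, no such algorithm was known for quantum systems, even at high temperature. Nor was it known whether anything beyond zero-freeness has to be assumed.

\subsection{Our results}
The following parameter takes the place of the degree.

\begin{definition}[local strength]
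Let $S_j$ be the set of sites on which $H_j$ acts. The \emph{degree} of $H$ is $\max_v|\{j:v\in S_j\}|$. Its \emph{strength} is $\max_v\sum_{j:v\in S_j}\|H_j\|$, where $\|\cdot\|$ is the operator norm.
\end{definition}

\begin{theorem}[Theorem~\ref{thm:quantum}, informal]\label{thm:intro-alg}
Fix $k$, $q$ and a bounded well-shaped region $\Omega\ni0$. Suppose that $H$ is $k$-local, has strength at most $J$ and arbitrary degree, and that $Z_{H,\Op}$ has no zero in $\Omega$. For $\beta$ bounded away from $\partial\Omega$, a deterministic algorithm approximates $Z_{H,\Op}(\beta)$ to relative error $\epsilon$ in time
\[
\big(n(2+J)/\epsilon\big)^{O(\log(2+J))}.
\]
\end{theorem}

For $J=O(1)$ this is a fully polynomial-time approximation scheme. If all terms have norm at most $1$, then $J\le d$, so we recover the bound of~\cite{YYZ} up to the constant in the exponent. Section~\ref{sec:applications} gives unconditional schemes for long-range systems at high temperature. The theorem does not subsume~\cite{YZ}, which allows hard constraints and growing $q$.

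The statement one would most like is the theorem of~\cite{YYZ} with no hypothesis other than zero-freeness. Our second result shows that this statement is false unless $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{theorem}[Corollary~\ref{cor:hard}, informal]\label{thm:intro-hard}
Consider approximating $Z_{H,\Op}(1/2)$ within a factor $2$, for a $4$-local Hamiltonian on $n$ qubits, given that $|\log Z_{H,\Op}|\le n$ on the unit disc.
\begin{enumerate}
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no algorithm with running time $F(d)\,n^{O(1)}$ for a computable $F$, even on instances of strength $O(d^2\log n)$.
\item An algorithm with running time $\exp(O(\log^{2-c}n))$, where $0<c\le1$, would solve $3$-SAT with $N$ clauses in time $\exp(O((N\log N)^{1-c/2}))$.
\end{enumerate}
\end{theorem}

So in the generality of~\cite{YYZ}, the exponent has to grow with the degree. Moreover, the bound $\exp(O(\log^2n))$ of plain interpolation is nearly optimal if $3$-SAT needs time $2^{N^{1-o(1)}}$. We do not use the exponential time hypothesis, which recent preprints report to be false~\cite{OAI,Cla}. The running time obtained there for $N$ clauses is $2^{O(N/\sqrt{\log N})}$ (see~\cite[Theorem~2.2]{KKN}), far above the one in~(2).

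Two cases remain open. For strength between $\omega(1)$ and $O(\log n)$ we have an $n^{O(\log\log n)}$ algorithm and no lower bound. Also, our hard instances are non-diagonal and use a rank-one measurement. We do not know whether the strength bound can be dropped when $\Op=I$ or when $H$ is classical.

Theorem~\ref{thm:intro-alg} is proved in an abstract framework of \emph{moment systems}. As in~\cite{YZ}, we first estimate Taylor coefficients to small additive error and then extrapolate. The estimation itself is different from the compression method used there. We write each coefficient as the constant term of a Laurent polynomial with a small circuit and a small $\ell_1$ norm, by simulating heat-bath dynamics with complex-valued fields. Such a constant term can be estimated with a small-bias set~\cite{NN,AGHP,KM}. Representing complex weights by random complex fields is an old idea in physics~\cite{DG}, and a different derandomization of Glauber dynamics appears in~\cite{FGWWY}. Non-commutativity is handled by encoding the order of operators with dyadic intervals.

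\section{Preliminaries}

\subsection{Local Hamiltonians}
The set of sites is $V=\{1,\dots,n\}$. Throughout, $k$ and $q$ are constants, and $O(\cdot)$ and $\poly(\cdot)$ may depend on them. Each term $H_j$ is given as a matrix on a set $S_j$ with $1\le|S_j|\le k$. Merging terms with the same support does not increase the strength, so we may assume that there are $\poly(n)$ terms. Put
\[
\rho_v=\frac{\Op_v}{\Tr\Op_v},\qquad \rho=\bigotimes_v\rho_v,\qquad f(\beta)=\frac{Z_{H,\Op}(\beta)}{\Tr\Op}=\Tr[\e^{-\beta H}\rho].
\]
Then $f(0)=1$. If the strength is at most $J$, then $|f(\beta)|\le\e^{nJ|\beta|}$. The running times of our algorithms count arithmetic operations. We write $[z^\ell]F$ for the coefficient of $z^\ell$ in $F$.

\subsection{Approximation of non-vanishing functions}
Let $\D_R=\{z:|z|<R\}$ and $\D=\D_1$. Logarithms are normalized by $\log f(0)=0$. The following notion is from~\cite{YYZ}.

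\begin{definition}[good region]
Let $\gamma\ge1$. A simply connected region $\Omega\ni0$ is \emph{$\gamma$-good} if each $\beta\in\Omega$ comes with a holomorphic map $\varphi:\D\to\Omega$ and a point $x\in\D$ such that $\varphi(0)=0$, $\varphi(x)=\beta$, and $[z^\ell]\varphi$ is computable in time $\gamma^\ell\poly(\ell)$. The set of $\beta$ for which $|x|\le1-\delta$ is denoted by $\Omega_\delta$.
\end{definition}

The disc $\D_R$ is $1$-good with $\varphi(z)=Rz$. For neighbourhoods of a segment one can use the polynomials of~\cite[Lemma~2.2.3]{Bar}. We need a version of interpolation that tolerates errors in the coefficients.

\begin{lemma}\label{lem:interp}
Let $\Omega\subseteq\D_R$ be $\gamma$-good and $A\ge1$. Let $f$ be entire, with $f(0)=1$ and $0<|f|\le\e^A$ on $\Omega$. Write $g_\ell=[z^\ell]\log f$ and $\ell_0=\lceil\frac1\delta\ln\frac{4A}{\delta\epsilon}\rceil$, where $\delta,\epsilon\in(0,1)$. Given each $g_\ell$ with $\ell\le\ell_0$ to within $\epsilon R^{-\ell}/(2\ell_0^2)$, one can compute $\log f(\beta)$ to within $\epsilon$ for $\beta\in\Omega_\delta$, in time $\gamma^{\ell_0}\poly(\ell_0)$.
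\end{lemma}

\begin{proof}
The function $G=(\log f)\circ\varphi=\sum_iG_iz^i$ satisfies $G(0)=0$ and $\operatorname{Re}G\le A$ on $\D$. By Carath\'eodory's inequality, $|G_i|\le2A$. Truncating $G(x)$ after order $\ell_0$ therefore costs at most $2A(1-\delta)^{\ell_0}/\delta\le\epsilon/2$. Next, $G_i=\sum_{\ell\le i}g_\ell\,[z^i]\varphi^\ell$, and $|[z^i]\varphi^\ell|\le R^\ell$ by Cauchy's estimate. So the errors in the $g_\ell$ contribute at most $\epsilon/2$.
\end{proof}

\subsection{High-temperature expansion}
Let $(S_j)$ be a finite family of nonempty subsets of $V$ of size at most $k$. The \emph{overlap graph} of a tuple $\jj=(j_1,\dots,j_r)$ has vertices $1,\dots,r$, and $i\ne i'$ are adjacent if $S_{j_i}\cap S_{j_{i'}}\ne\emptyset$. Let $t(\jj)$ be its number of spanning trees. We call $\jj$ \emph{connected} if this graph is connected. The next lemma is a standard polymer estimate~\cite{GK,KP}; a proof is in Appendix~\ref{app:polymer}.

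\begin{lemma}\label{lem:polymer}
Let $x_j\ge0$ satisfy $\sum_{j:v\in S_j}x_j\le1/(2\e^2k)$ for every $v$. Let $\psi$ be a symmetric function of tuples that is multiplicative over the components of the overlap graph, with $\psi(\emptyset)=1$. Suppose that $|\psi(\jj)|\le t(\jj)\prod_ix_{j_i}$ for connected $\jj$. Then for $|z|\le1$ the series
\[
F(z)=\sum_{r\ge0}\frac{z^r}{r!}\sum_{j_1,\dots,j_r}\psi(\jj)
\]
converges absolutely, does not vanish, and satisfies $|\log F(z)|\le n$.
\end{lemma}

\section{Approximation of Zero-Free Partition Functions}

Our abstraction is a commutative model in which each site is described by its moments. The moments need not come from a probability distribution. For a multi-index $m\in\mathbb N^{\mathcal A}$ we use the usual notation $|m|$, $m!$ and $y^m$.

\begin{definition}[moment system]
A \emph{moment system} on $V$ consists of the following data.
\begin{enumerate}
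\item A finite set $\mathcal A$ of \emph{types}, with \emph{scales} $c_\alpha>0$ such that $\sum_{\alpha\in\mathcal A}1/c_\alpha\le1/12$. Site $v$ has commuting variables $y_v=(y_{v,\alpha})_{\alpha\in\mathcal A}$.
\item For each $v$, a linear functional $\Lambda_v$ on $\C[y_v]$ with $\Lambda_v(1)=1$ and $|\Lambda_v(y_v^m)|\le1$ for all $m$.
\item A \emph{potential} $\Phi=\sum_jw_j\prod_{v\in S_j}y_{v,\alpha(j,v)}$, with complex \emph{weights} $w_j$ and $1\le|S_j|\le k$.
\end{enumerate}
With $\Lambda=\bigotimes_v\Lambda_v$, its partition function is the formal series $F(z)=\Lambda(\e^{z\Phi})$. The system is \emph{$W$-bounded} if
\[
\sum_{j:v\in S_j}|w_j|\prod_{v'\in S_j}c_{\alpha(j,v')}\le W\qquad\text{for all }v\in V.
\]
Its \emph{size at order $\ell$} is the total number of sites, types, terms of $\Phi$, and nonzero moments $\Lambda_v(y_v^m)$ with $|m|\le\ell$. These are all listed in the input.
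\end{definition}

A classical spin system is a moment system in which $y_{v,\alpha}$ is the indicator that $v$ has spin $\alpha$.

\begin{theorem}[efficient coefficient estimation]\label{thm:moment}
There is a deterministic algorithm which, given $\ell\ge1$, $\eta\in(0,1)$ and a moment system of size $N$ at order $\ell$, runs in time $\poly(N,2^\ell,1/\eta)$ and outputs a number $\hat g$. If the system is $W$-bounded, then
\[
\big|\hat g-[z^\ell]\log F\big|\le\eta\,n\,(2^{k+1}W)^\ell .
\]
The algorithm applies only additions and multiplications to the weights, in an order that does not depend on their values.
\end{theorem}

The proof is in Section~\ref{sec:coeff}.

\subsection{Quantum partition functions}
We now state Theorem~\ref{thm:intro-alg} formally.

\begin{theorem}\label{thm:quantum}
Let $\Omega\subseteq\D_R$ be $\gamma$-good and $\delta\in(0,1)$. There is a deterministic algorithm with the following guarantee. It takes a $k$-local Hamiltonian $H$ of strength at most $J$, a tensorized measurement $\Op$, a point $\beta\in\Omega_\delta$ and $\epsilon\in(0,1)$. If $Z_{H,\Op}$ has no zero in $\Omega$, it outputs $\log f(\beta)$ to within $\epsilon$, in time
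\[
\left(\frac{n(2+JR)}{\delta\epsilon}\right)^{C},\qquad C=O\!\left(\frac1\delta\log\big(\gamma(2+JR)\big)\right).
\]
\end{theorem}

The theorem follows from the next lemma, which does not assume zero-freeness.

\begin{lemma}\label{lem:qcoeff}
Let $H$ have strength at most $J$. Given $\ell\ge1$ and $\eta\in(0,1)$, one can compute $[\beta^\ell]\log f$ to within $\eta J^\ell$ deterministically, in time $\poly(n,2^\ell,1/\eta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Apply Lemma~\ref{lem:interp} with $A=1+nJR$. Obtain the coefficients from Lemma~\ref{lem:qcoeff} with $\eta=\epsilon(1+JR)^{-\ell_0}/(2\ell_0^2)$. The total time is $\poly(n,1/\epsilon)\,(\gamma(2+JR))^{O(\ell_0)}$, which is within the stated bound.
\end{proof}

To prove Lemma~\ref{lem:qcoeff} we must record the order in which operators act on each site. Naming an order of $\ell$ operators takes about $\ell\log\ell$ bits, which is too many. Instead we give each operator a random time, and reveal only enough digits to separate it from the other operators on the same site.

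Let $E_a$, for $a\in[q]^2$, be the matrix units. Expanding each term of $H$ gives
\[
-H=q^{2k}J\sum_jw_j\bigotimes_{v\in S_j}E_{a(j,v)},\qquad\sum_{j:v\in S_j}|w_j|\le1\quad\text{for all }v.
\]
In the rest of this section $j$ indexes these elementary terms.

Take a tuple $\jj=(j_1,\dots,j_r)$ and distinct times $\sv\in[0,1)^r$, and put $w_\jj=\prod_iw_{j_i}$. Let $\tau_v(\jj,\sv)=\Tr[\rho_v\Pi]$, where $\Pi$ is the product of the matrices $E_{a(j_i,v)}$ over all $i$ with $v\in S_{j_i}$, in increasing order of $s_i$. Then $|\tau_v|\le1$.

A dyadic interval $I\subseteq[0,1)$ of length $2^{-p}$ has \emph{depth} $\dep I=p$. For $v\in S_{j_i}$, the \emph{isolating interval} $I_{i,v}$ is the largest dyadic interval that contains $s_i$ and no other time $s_{i'}$ with $v\in S_{j_{i'}}$. Define
\[
D(\jj,\sv)=\sum_{i=1}^r\sum_{v\in S_{j_i}}\dep I_{i,v},\qquad
F(z,u)=\sum_{r\ge0}\frac{z^r}{r!}\sum_{\jj}w_\jj\int u^{D(\jj,\sv)}\prod_v\tau_v(\jj,\sv)\,d\sv .
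\]
For $u=1$, every ordering of the times gives the same sum over $\jj$. Hence
\begin{equation}\label{eq:u1}
f(\beta)=F(q^{2k}J\beta,1).
\end{equation}
We will estimate $F$ for small $u$. The following lemma lets us extrapolate to $u=1$.

\begin{lemma}\label{lem:depth}
Let $\theta=(4/3)^{1/(2k)}$. Then $g_\ell(u)=[z^\ell]\log F(z,u)$ is holomorphic for $|u|<\theta$, and
\[
|[u^i]g_\ell|\le n\,(4\e^2k)^\ell\,\theta^{-i}\qquad\text{for all }i\ge0.
\]
\end{lemma}

\begin{proof}
Let $\jj$ be connected, of length $r$. For an edge $e=\{i,i'\}$ of its overlap graph, let $p_e\ge1$ be the least depth at which $s_i$ and $s_{i'}$ lie in different dyadic intervals. Then $\dep I_{i,v}\le\max_{e\ni i}p_e$.

Let $T$ be a spanning tree of maximum total weight for the weights $p_e$. At each vertex $i$, the tree contains an edge of weight $\max_{e\ni i}p_e$. Otherwise we could add a heaviest edge at $i$ and remove the other edge at $i$ on the resulting cycle. Each edge has two ends, so $D\le2k\sum_{e\in T}p_e$. Therefore
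\[
\theta^{D}\le\sum_{T}\prod_{e\in T}(4/3)^{p_e},
\]
where the sum is over all spanning trees. Given $s_{i'}$, we have $p_e=p$ with probability $2^{-p}$. Integrating out the leaves of $T$ one at a time gives a factor $\sum_{p\ge1}(2/3)^p=2$ for each edge. Thus $\int\theta^D\,d\sv\le2^{r-1}t(\jj)$.

The total depth $D$ is additive over components, and $\prod_v\tau_v$ is multiplicative. So for $|u|\le\theta$ and $z_0=1/(4\e^2k)$, Lemma~\ref{lem:polymer} applies to $F(z_0z,u)$ with $x_j=2z_0|w_j|$. It gives $|g_\ell(u)|\le nz_0^{-\ell}$. The coefficients $[z^r]F$ are power series in $u$ that converge absolutely for $|u|\le\theta$, and $g_\ell$ is a polynomial in them. Cauchy's estimate in $u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:qcoeff}]
By~\eqref{eq:u1}, it suffices to compute $g_\ell(1)$ to within $\eta_1=\eta q^{-2k\ell}$. By Lemma~\ref{lem:depth}, we can choose $P=O(\ell+\log(n/\eta))$ so that
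\begin{equation}\label{eq:tail}
\Big|g_\ell(1)-\sum_{i\le P}[u^i]g_\ell\Big|\le\eta_1/2 .
\end{equation}

We construct a moment system. The types are the pairs $(I,a)$, where $I$ is a dyadic interval of depth at most $P$ and $a\in[q]^2$. The scales are $c_{(I,a)}=24q^2\,4^{\dep I}$. There are $2^p$ intervals of depth $p$, so $\sum_\alpha1/c_\alpha\le1/12$.

Call a list $I_1,\dots,I_r$ of dyadic intervals \emph{tight} if the intervals are pairwise disjoint, and the parent of each $I_i\ne[0,1)$ contains another interval of the list. For any points $s_i\in I_i$, the list is tight exactly when each $I_i$ is the largest dyadic interval that contains $s_i$ and no other of the points. For a tight list of total depth at most $P$, numbered from left to right, set
\[
\Lambda_v\Big(\prod_{i=1}^ry_{v,(I_i,a_i)}\Big)=\Tr[\rho_vE_{a_1}\cdots E_{a_r}].
\]
Set $\Lambda_v(1)=1$, and set all other moments to zero. The potential depends on a parameter $u$:
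\[
\Phi_u=\sum_jw_j\int_0^1\prod_{v\in S_j}\Big(\sum_{I\ni s,\ \dep I\le P}u^{\dep I}\,y_{v,(I,a(j,v))}\Big)\,ds .
\]

Expand $\Lambda(\Phi_u^r)$ and fix $\jj$ and $\sv$. Only one choice of intervals can have nonzero moments, namely the isolating intervals. Whenever $D(\jj,\sv)\le P$, this choice occurs and contributes $u^D\prod_v\tau_v$. Hence $\Lambda(\e^{z\Phi_u})\equiv F(z,u)$ modulo $u^{P+1}$, and so
\begin{equation}\label{eq:cong}
\tilde g_\ell(u):=[z^\ell]\log\Lambda(\e^{z\Phi_u})\equiv g_\ell(u)\pmod{u^{P+1}}.
\end{equation}

Each $j$ gives at most $2^P(P+1)^k$ terms of $\Phi_u$. Each site has at most $(\ell+1)\,2^{P+\ell}\,2^Pq^{2\ell}$ nonzero moments of degree at most $\ell$, as one sees by choosing the degree, the depths, the intervals and the labels in turn. So the system has size $\poly(n,2^\ell,2^P)$ at order $\ell$, and it can be written down in that time. For $|u|=1/8$ we have $\sum_{I\ni s}|u|^{\dep I}c_{(I,a)}\le48q^2$. The system is then $W$-bounded with $W=(48q^2)^k$.

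Run the algorithm of Theorem~\ref{thm:moment} with accuracy $\eta_2$ and with $u$ as an indeterminate. Its output is a polynomial $\hat g(u)$, which we compute modulo $u^{P+1}$. On the circle $|u|=1/8$ we have $|\hat g-\tilde g_\ell|\le\eta_2n(2^{k+1}W)^\ell$. Cauchy's estimate and~\eqref{eq:cong} give
\[
\sum_{i\le P}\big|[u^i](\hat g-g_\ell)\big|\le8^{P+1}\eta_2\,n\,(2^{k+1}W)^\ell .
\]
This is at most $\eta_1/2$ for some $\eta_2$ with $1/\eta_2=\poly(n,2^\ell,1/\eta)$. By~\eqref{eq:tail}, the sum $\sum_{i\le P}[u^i]\hat g$ is the required estimate.
\end{proof}

\section{Efficient Coefficient Estimation}\label{sec:coeff}

This section proves Theorem~\ref{thm:moment}. For a Laurent polynomial $G$, let $\CT G$ be its constant term and $\|G\|_1$ the sum of the absolute values of its coefficients. The \emph{degree} of a Laurent monomial is the sum of the absolute values of its exponents. The first lemma is a form of the powering construction of~\cite{AGHP}.

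\begin{lemma}\label{lem:ct}
Let $G$ be a Laurent polynomial of degree at most $B$ in $\xi_0,\dots,\xi_{N-1}$. Suppose that it is computed from the $\xi_i^{\pm1}$ and constants by a given circuit of $S$ additions and multiplications. Then $\CT G$ can be computed to within $\eta\|G\|_1$ deterministically, in time $\poly(S,N,B,1/\eta)$.
\end{lemma}

\begin{proof}
Take the least prime $p>\max\{B,N/\eta\}$. For each $a\in\mathbb F_p$, evaluate the circuit in $\C[X]/(X^p-1)$ at $\xi_i=X^{a^i}$, and read off the coefficient of $X^0$. Output the average over $a$. A monomial $\xi^m$ with $m\ne0$ contributes only when $\sum_im_ia^i=0$ in $\mathbb F_p$. Since $p>B$, this is a nonzero polynomial in $a$, of degree less than $N$. So the monomial contributes for at most an $\eta$ fraction of the $a$.
\end{proof}

The second lemma supplies a variable that has mean $1$ but behaves as if its square were zero.

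\begin{lemma}\label{lem:nu}
Let $\nu(\zeta)=\sum_{i=0}^\ell\frac{(1-i)^{i-1}}{i!}(\zeta/4)^{i-1}$, with $0^0=1$. Then $\|\nu\|_1\le6$, $\CT\nu=1$, and $\CT\nu^a=0$ for $2\le a\le\ell$.
\end{lemma}

\begin{proof}
We have $\|\nu\|_1\le4+1+\sum_{i\ge2}(\e/4)^{i-1}/i<6$. Let $\mathsf W$ be the Lambert series, defined by $\mathsf W(x)\e^{\mathsf W(x)}=x$. Lagrange inversion gives $\e^{a\mathsf W(x)}=\sum_ia(a-i)^{i-1}x^i/i!$; see~\cite{CGHJK}. With $x=\zeta/4$ we get $x\nu\equiv\e^{\mathsf W(x)}$ modulo $x^{\ell+1}$. So for $1\le a\le\ell$,
\[
\CT\nu^a=[x^a]\e^{a\mathsf W(x)}=a\cdot0^{a-1}/a!. \qedhere
\]
\end{proof}

Now fix a $W$-bounded moment system, with $W>0$. Moments of degree greater than $\ell$ do not affect $F$ modulo $z^{\ell+1}$, so we set them to zero. From here on, all series in $z$ are taken modulo $z^\ell$. For a polynomial $G$ in the variables $y$, put $\omega(G)=\Lambda(G\e^{z\Phi})/F$. Then $\omega(\Phi)=F'/F$, so
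\begin{equation}\label{eq:target}
\ell\,[z^\ell]\log F=[z^{\ell-1}]\,\omega(\Phi).
\end{equation}

Let $h_{v,\alpha}=z\,\partial\Phi/\partial y_{v,\alpha}$, which does not involve $y_v$. Define the \emph{heat-bath operator} at $v$ by
\[
K_vG=\frac{\Lambda_v(G\,\e^{h_v\cdot y_v})}{\Lambda_v(\e^{h_v\cdot y_v})}.
\]
The denominator is $1$ modulo $z$, so it is invertible. Explicitly,
\begin{equation}\label{eq:Kv}
K_vy_v^m=\frac{\sum_{m'}\Lambda_v(y_v^{m+m'})\,h_v^{m'}/m'!}{\sum_{m'}\Lambda_v(y_v^{m'})\,h_v^{m'}/m'!}.
\end{equation}
Let $\mathcal P$ be the set of $G$ such that $[z^i]G$ has degree at most $i+1$ in the variables of each site, for all $i$. Then $\Phi\in\mathcal P$. Each $h_{v,\alpha}$ has a factor $z$ and degree at most one at each site, so $K_v\mathcal P\subseteq\mathcal P$. Elements of $\mathcal P$ have degree at most $\ell$ at each site.

\begin{lemma}\label{lem:mix}
Let $K=K_1K_2\cdots K_n$. Then $K^\ell\Phi=\omega(\Phi)$.
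\end{lemma}

\begin{proof}
The difference $z\Phi-h_v\cdot y_v$ does not involve $y_v$, and neither does $K_vG$. Hence $\Lambda_v(\e^{z\Phi}K_vG)=\Lambda_v(\e^{z\Phi}G)$, and so $\omega(KG)=\omega(G)$.

Call an element \emph{constant} if it does not involve $y$. The operator $K$ fixes constants, and $K\equiv\Lambda$ modulo $z$. By induction on $t$, the element $K^t\Phi$ is a constant plus $(K-\Lambda)^t\Phi$, and the latter is divisible by $z^t$. So $K^\ell\Phi$ is a constant. It equals $\omega(K^\ell\Phi)=\omega(\Phi)$.
\end{proof}

We simulate these $\ell$ sweeps by substituting fields $Y^t=(Y^t_{v,\alpha})$ for the variables $y$. Start from $Y^0=0$. Step $t=1,\dots,n\ell$ updates the site $v\equiv t\pmod n$ and leaves the other sites unchanged. It uses new Laurent variables $\zeta_t$ and $\xi_t=(\xi_{t,\alpha})_{\alpha\in\mathcal A}$, and sets
\begin{equation}\label{eq:update}
\lambda_t(m)=(K_vy_v^m)(Y^{t-1}),\qquad
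L_t=\sum_{m\ne0}\frac{\lambda_t(m)}{|m|}\,c^{-m}\xi_t^{-m},\qquad
Y^t_{v,\alpha}=c_\alpha\xi_{t,\alpha}\big(1+\nu(\zeta_t)L_t\big).
\end{equation}
By~\eqref{eq:Kv}, $\lambda_t(m)$ vanishes unless $y_v^m$ divides a monomial with a nonzero moment. In particular the sum is finite.

\begin{lemma}\label{lem:fields}
Let $G^*=[z^{\ell-1}]\Phi(Y^{n\ell})$. Then:
\begin{enumerate}
\item $\CT G^*=\ell\,[z^\ell]\log F$;
\item $\|G^*\|_1\le n(2^{k+1}W)^\ell$;
\item $G^*$ has degree at most $k\ell(2\ell+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider step $t$, and let $1\le|m|\le\ell$. We have $(Y_v^t)^m=c^m\xi_t^m(1+\nu L_t)^{|m|}$. By Lemma~\ref{lem:nu}, its constant term in $\zeta_t$ is $c^m\xi_t^m(1+|m|L_t)$. The constant term of this in $\xi_t$ is $\lambda_t(m)$. For $m=0$ we also have $\lambda_t(0)=1$.

The fields at the other sites do not involve $\zeta_t$ or $\xi_t$. So for $G\in\mathcal P$, the constant term of $G(Y^t)$ in $(\zeta_t,\xi_t)$ is $(K_vG)(Y^{t-1})$. Applying this for $t=n\ell,\dots,1$ gives $\CT\Phi(Y^{n\ell})=(K^\ell\Phi)(0)$. Now use Lemma~\ref{lem:mix} and~\eqref{eq:target}.

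(2) Put $z_1=1/(2^{k+1}W)$ and $\|G\|=\sum_{i<\ell}z_1^i\,\|[z^i]G\|_1$. This norm is submultiplicative. We show by induction on $t$ that $\|Y^t_{v,\alpha}\|\le2c_\alpha$ for all $v$ and $\alpha$. All scales exceed $1$, so the induction hypothesis gives
\[
\sum_\alpha\|h_{v,\alpha}(Y^{t-1})\|\le z_12^{k-1}W=\tfrac14 .
\]
In~\eqref{eq:Kv}, the numerator then has norm at most $\e^{1/4}$, and the denominator is within $\e^{1/4}-1$ of $1$. Hence $\|\lambda_t(m)\|\le\e^{1/4}/(2-\e^{1/4})<1.8$. Also $\sum_{m\ne0}c^{-m}\le\sum_{i\ge1}12^{-i}=1/11$. So $\|\nu L_t\|\le6\cdot1.8/11<1$, which completes the induction. Finally $\|\Phi(Y^{n\ell})\|\le2^knW$, and therefore $\|G^*\|_1\le2^knWz_1^{1-\ell}\le n(2^{k+1}W)^\ell$.

(3) Put $B_0=2\ell+1$. We show by induction that $[z^i]Y^t_{v,\alpha}$ has degree at most $B_0(ki+1)$. The induction hypothesis shows that $[z^i]h_{v,\alpha}(Y^{t-1})$ has degree at most $B_0ki$. This bound is preserved by sums and products, and by inverting a series that is $1$ modulo $z$. So it also holds for $\lambda_t(m)$. The factor $\xi_{t,\alpha}\nu(\zeta_t)\xi_t^{-m}$ adds at most $B_0$, which completes the induction. Thus $G^*$ has degree at most $B_0(k(\ell-1)+k)$.
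\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Equations~\eqref{eq:Kv} and~\eqref{eq:update} give a circuit for $G^*$ in $n\ell(|\mathcal A|+1)$ Laurent variables. Each listed monomial has at most $2^\ell$ factorizations $y_v^my_v^{m'}$. The denominator in~\eqref{eq:Kv} is inverted by a geometric series with $\ell$ terms. So the circuit has size $\poly(N,2^\ell)$, and the weights enter it only as inputs. Estimate $\CT G^*$ by Lemma~\ref{lem:ct} and divide by $\ell$. The error bound follows from Lemma~\ref{lem:fields}.
\end{proof}

\section{A Barrier Beyond Bounded Strength}\label{sec:hard}

Let $\mathsf{ZF}$ be the following promise problem. The input is a $4$-local Hamiltonian $H$ on $n$ qubits, whose entries are rationals of $O(n)$ bits, and the projector $\Op$ onto a computational basis state. The promise is that $Z_{H,\Op}$ has no zero in $\D$ and that $|\log Z_{H,\Op}|\le n$ there. The task is to output $Z_{H,\Op}(1/2)$ within a factor $2$.

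In a \emph{binary CSP}, each constraint is an explicitly listed relation between two distinct variables.

\begin{theorem}\label{thm:reduction}
Satisfiability of a binary CSP with $B\ge1$ constraints over an alphabet of size $Q\ge2$ can be decided deterministically in time $(2^BQ)^{O(1)}$, given an oracle for $\mathsf{ZF}$. Every query satisfies the promise. It has $n\le(2^BQ)^{O(1)}$ qubits, degree at most $d=2^{3B+1}$, and strength $O(d^2\log n)$.
\end{theorem}

\begin{corollary}\label{cor:hard}
\leavevmode
\begin{enumerate}
\item If $\mathsf{ZF}$, restricted to degree at most $d$ and strength $O(d^2\log n)$, can be solved in time $F(d)n^{O(1)}$ for a computable $F$, then $\mathrm{FPT}=\mathrm{W}[1]$.
\item The same conclusion holds if $\mathsf{ZF}$ can be solved in polynomial time on instances of strength at most $g(n)\log n$, for some computable, nondecreasing and unbounded $g$.
\item If $\mathsf{ZF}$ can be solved in time $\exp(O(\log^{2-c}n))$ with $0<c\le1$, then $3$-SAT with $N$ clauses can be solved in time $\exp(O((N\log N)^{1-c/2}))$.
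\end{enumerate}
\end{corollary}

\begin{proof}
Finding a clique of size $K$ in a graph with $Q$ vertices is $\mathrm{W}[1]$-hard~\cite{DF}, and it is a binary CSP with $B=\binom K2$. This gives~(1). For~(2), add idle qubits to each query until $g(n)$ exceeds the factor $O(d^2)$. The number of qubits needed is a computable function of $K$. For~(3), a $3$-CNF formula with $N$ clauses reduces to a binary CSP with $B+\log Q=O(\sqrt{N\log N})$; see Appendix~\ref{app:sat}.
\end{proof}

The reduction uses a clock Hamiltonian in the style of Feynman and Kitaev~\cite{KSV}. It runs a randomized program that guesses a solution, and the program accepts with a tiny probability $p$. After acceptance the clock continues with different hopping weights. These are chosen to multiply $p$ by a large number without creating zeros. Throughout this section,
\[
b=2^B,\qquad\sigma=\Big\lceil\frac{\log_2Q}{B}\Big\rceil,\qquad L=B(4\sigma+3),\qquad r=2L+2,\qquad M=256\,r\,b^2 .
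\]
Note that $b^\sigma\le2^BQ$ and $L=O(B+\log Q)$.

\subsection{Two clocks}
A \emph{clock} is a symmetric tridiagonal matrix indexed by $0,\dots,M$, with zero diagonal. Its entry in position $(t-1,t)$ is its $t$-th \emph{weight}. The first clock below is the Krawtchouk chain, known from perfect state transfer~\cite{CDEL}.

\begin{lemma}\label{lem:clocks}
For each rational $\Gamma\in[0,b^L]$ there are clocks $A$ and $A'$ of norm $M$, with positive weights $a_t$ and $a'_t$, such that $a_t=a'_t$ for $t\le L$ and
\[
\bra0\e^{-xA}\ket0=\cosh^Mx,\qquad\bra0\e^{-xA'}\ket0=\cosh^Mx\,\big(1+\Gamma\tanh^rx\big).
\]
The squares of the weights are rational, and computable in time polynomial in $M$ and the length of $\Gamma$.
\end{lemma}

\begin{proof}
We use standard facts on Jacobi matrices~\cite{Chi}. A symmetric probability measure with $M+1$ atoms is the spectral measure of $\ket0$ for a unique clock with positive weights. The eigenvalues of this clock are the atoms. The square of its $t$-th weight is a ratio of products of Hankel determinants in the moments of order at most $2t$. The $t$-th monic orthogonal polynomial of the measure is the characteristic polynomial of the leading $t\times t$ block.

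Let $\mu$ be the law of the sum $X$ of $M$ independent uniform signs, and let $e_t$ be the $t$-th elementary symmetric polynomial of the signs. Then $Xe_t=(t+1)e_{t+1}+(M-t+1)e_{t-1}$. So the monic orthogonal polynomials of $\mu$ are $p_t(X)=t!\,e_t$, and its clock $A$ has $a_t^2=t(M-t+1)$.

The leading $r\times r$ block of $A$ has norm at most $2\sqrt{rM}$, so all roots of $p_r$ lie in $[-2\sqrt{rM},2\sqrt{rM}]$. Since $r$ is even, $p_r\ge-(4\sqrt{rM})^r$ on the real line. Also $r!\binom Mr\ge(M/2)^r$. Hence
\[
1+\Gamma\,\frac{e_r}{\binom Mr}\ \ge\ 1-b^L\big(8\sqrt{r/M}\big)^r\ =\ 1-b^L(2b)^{-r}\ >\ 0 .
\]
Let $\mu'$ have this density with respect to $\mu$, and let $A'$ be its clock. The measure $\mu'$ is symmetric and has the same atoms as $\mu$. By orthogonality, it has the same moments of all orders below $r=2L+2$. So it is a probability measure, and $a'_t=a_t$ for $t\le L$. The formulas follow from $\mathbf E[e_t\,\e^{-xX}]=\binom Mt(-\sinh x)^t\cosh^{M-t}x$.
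\end{proof}

\subsection{The program}
A \emph{program} is a directed graph with levels $0,\dots,M$. It has one root at level $0$, and each edge goes from a level to the next. Every node below level $M$ is of one of three kinds.
\begin{itemize}
\item A \emph{plain} node has one child.
\item A \emph{guess} node has $b$ children, and a run moves to a uniformly random one.
\item A \emph{test} node has two children, and it points to a plain node at a lower level. A run chooses the child according to whether it has visited that node.
\end{itemize}
We require that children of guess and test nodes have no other parent. Each node has at most $b$ parents, and at most $b$ tests point to it.

\begin{lemma}\label{lem:program}
One can construct, in time $(2^BQ)^{O(1)}$, a program with a node $s^*$ at level $L$, such that $s^*$ is followed by a path that no other edge enters. The probability $p$ of visiting $s^*$ is $0$ if the CSP is unsatisfiable, and at least $b^{-L}$ otherwise.
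\end{lemma}

\begin{proof}
Encode the alphabet in $[b]^\sigma$, and let unused strings violate every constraint. The program treats the constraints in turn. Apart from rejecting nodes, a node is named by its level and a string of at most $2\sigma$ digits. A constraint on the variables $(x,x')$ takes $4\sigma+3$ steps, starting from the empty string.
\begin{enumerate}
\item Guess a value $w$, by appending one digit in each of $\sigma$ steps.
\item Check $(x,w)$ in one step. If this is the first constraint containing $x$, the node is plain, and we call it the \emph{record} of $(x,w)$. Otherwise the node tests whether that record was visited, and rejects if it was not.
\item Guess a value $w'$ in $\sigma$ steps.
\item In one plain step, reject if $(w,w')$ violates the constraint.
\item Delete the digits of $w$, in $\sigma$ plain steps.
\item Check $(x',w')$ as in~(2).
\item Delete the digits of $w'$, in $\sigma$ plain steps.
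\end{enumerate}
Each rejection leads to a new node. Let $s^*$ be the node with the empty string at level $L$. Extend $s^*$ and every rejecting node to level $M$, by disjoint paths of plain nodes.

Edges merge only in the deletion steps, where a node has $b$ plain parents. Fewer than $B\le b$ tests point to each record. There are $O(Lb^{2\sigma}M)$ nodes. A run visits $s^*$ exactly when its guesses are consistent and satisfy all constraints, and a run makes at most $L$ guesses.
\end{proof}

\subsection{The Hamiltonian}
Give each node $s$ a \emph{head} qubit, and each plain node a \emph{trail} qubit. Give each guess node a \emph{coin} of $b$ qubits. Write $\mathsf X^+=\ket1\bra0$ and $\mathsf X^-=\ket0\bra1$.

In a coin, let $\ket{j}$ be the basis state whose only $1$ is in position $j$. Let $(\chi_{ij})$ be a $b\times b$ Hadamard matrix whose first column is all ones; it exists because $b$ is a power of two. Put
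\[
\ket{\hat\imath}=\frac1{\sqrt b}\sum_j\chi_{ij}\ket j,\qquad\Pi_i=\frac1b\sum_{j,j'}\chi_{ij}\chi_{ij'}\,\mathsf X^+_j\mathsf X^-_{j'} .
\]
On the span of the states $\ket j$, the operator $\Pi_i$ is the projector onto $\ket{\hat\imath}$. Also $\ket{j=1}=b^{-1/2}\sum_i\ket{\hat\imath}$.

For an edge $e=(s,s')$, let $T_e$ apply $\mathsf X^-$ to the head of $s$ and $\mathsf X^+$ to the head of $s'$, together with one more factor:
\begin{itemize}
\item $\mathsf X^+$ on the trail of $s$, if $s$ is plain;
\item $\Pi_i$ on the coin of $s$, if $s$ is a guess node and $s'$ is its $i$-th child;
\item $\ket1\bra1$ or $\ket0\bra0$ on the trail of the tested node, if $s$ is a test and $s'$ is the child for ``visited'' or ``not visited'', respectively.
\end{itemize}
If $e$ enters level $t$, let $a_e=a'_t$ when $e$ lies on the path after $s^*$, and $a_e=a_t$ otherwise. Define
\[
H=\frac12\sum_ea_e\,(T_e+T_e^\dagger).
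\]
After expanding the $\Pi_i$, this is a sum of Hermitian $4$-local terms of norm at most $M$. A head qubit lies in at most $b^3+b^2$ terms, a coin qubit in at most $2b^2$, and a trail qubit in at most $2b+1$. So the degree is at most $2b^3=d$, and the strength is at most $dM=O(d^2r)$.

Let $\ket\psi$ be the basis state in which the head of the root and the first qubit of every coin are $1$, and all other qubits are $0$. Let $\Op=\ket\psi\bra\psi$.

\begin{lemma}\label{lem:Z}
$Z_{H,\Op}(\beta)=\cosh^M(\beta/2)\,\big(1+p\,\Gamma\tanh^r(\beta/2)\big)$.
\end{lemma}

\begin{proof}
Fix a state $\ket{\hat\imath}$ for every coin. These choices determine a run $s_0,\dots,s_M$. Let $\ket t$ be the state with these coins, with only the head of $s_t$ set, and with exactly the trails of the plain nodes among $s_0,\dots,s_{t-1}$ set.

We have $T_e\ket t=0$ unless $e=(s_t,s_{t+1})$, in which case $T_e\ket t=\ket{t+1}$. Now suppose that $T_e^\dagger\ket t\ne0$. Then $e=(s,s_t)$ for some $s$. If $s$ is plain, its trail is set, so $s=s_{t-1}$. If $s$ is not plain, it is the only parent of $s_t$, so again $s=s_{t-1}$. In both cases $T_e^\dagger\ket t=\ket{t-1}$.

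So $\ket0,\dots,\ket M$ span an invariant subspace of $H$. On it, $H$ acts as $A'/2$ if the run visits $s^*$, and as $A/2$ otherwise. Here we use that $a_t=a_t'$ for $t\le L$. Different choices of the coins give orthogonal subspaces, and $\ket\psi$ is the uniform superposition of their states $\ket0$. Therefore
\begin{equation}\label{eq:mixture}
Z_{H,\Op}(\beta)=(1-p)\bra0\e^{-\beta A/2}\ket0+p\bra0\e^{-\beta A'/2}\ket0,
\end{equation}
and Lemma~\ref{lem:clocks} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $y=p\Gamma$. We first show how one query estimates $y$ when $y\le1/2$.

For $|\beta|\le1$ we have $|\tanh(\beta/2)|\le\tan\frac12<1$ and $|\log\cosh(\beta/2)|\le-\ln\cos\frac12<\frac14$. By Lemma~\ref{lem:Z}, the function $Z=Z_{H,\Op}$ has no zero in $\D$, and $|\log Z|\le M/4+\ln2$ there.

To make $H$ rational, round all $a_t$ and $a'_t$ to the nearest multiple of $2^{-10M}$. Equation~\eqref{eq:mixture} holds for the rounded clocks, and each clock changes by at most $2^{-10M}$ in norm. So on $\D$, the function $Z$ changes by at most $2^{-10M}\e^{(M+1)/2}$, and $\log Z$ changes by at most $2^{-7M}$. In particular $|\log Z|\le M$, which is less than the number of qubits.

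Query the oracle on $T=100\cdot5^r$ disjoint copies of the rounded system. The logarithms add, so the promise holds. The number of qubits satisfies $5^r\le n\le(2^BQ)^{O(1)}$, and hence the strength is $O(d^2\log n)$. The answer determines $\ln\big(1+y\tanh^r\frac14\big)$ to within $1/T$. Since $\frac15<\tanh\frac14<1$, it determines $y$ to within $1/50$.

Now try $\Gamma=\frac12,1,2,\dots,b^L/2$ in this order. If an estimate of $y$ exceeds $1/10$, then $p>0$; stop and report that the CSP is satisfiable. Otherwise $y\le1/4$, so the next query again has $y\le1/2$. The first query has $y\le1/2$ because $p\le1$. If the CSP is satisfiable, then $y\ge1/2$ for the last value of $\Gamma$, so the procedure stops at or before that value. If it never stops, report that the CSP is unsatisfiable. There are at most $BL+1$ queries.
\end{proof}

\section{Applications}\label{sec:applications}

At high temperature the zero-free hypothesis holds automatically. Discs of this order are known from~\cite{SSA,PZC}. The new part of the next theorem is the deterministic polynomial running time.

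\begin{theorem}\label{thm:hot}
Let $H$ be $k$-local with strength at most $J$, let $\Op$ be tensorized, and let $\beta_0=1/(2\e^2kJ)$. For $\delta\in(0,1)$ and complex $\beta$ with $|\beta|\le(1-\delta)\beta_0$, one can approximate $Z_{H,\Op}(\beta)$ to relative error $\epsilon$ deterministically, in time $(2n/(\delta\epsilon))^{O(1/\delta)}$.
\end{theorem}

\begin{proof}
Let $\psi(\jj)$ be $(-\beta_0)^r$ times the average of $\Tr[\rho H_{j_1}\cdots H_{j_r}]$ over all orderings of the factors. This function is symmetric and multiplicative over components, and $|\psi(\jj)|\le\prod_i\beta_0\|H_{j_i}\|$. By Lemma~\ref{lem:polymer}, $f(\beta_0z)\ne0$ for $|z|\le1$. Apply Theorem~\ref{thm:quantum} with $\Omega=\D_{\beta_0}$ and $\gamma=1$.
\end{proof}

This covers pair interactions that decay like $\mathrm{dist}^{-\alpha}$ on $\mathbb Z^D$, for every $\alpha>D$, where the deterministic bound of~\cite{SSA} is $\exp(O(\log^2(n/\epsilon)))$. It covers all-to-all $k$-body interactions of norm $O(n^{1-k})$. For imaginary $\beta$ it gives short-time Loschmidt amplitudes of product states.

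Theorem~\ref{thm:quantum} treats zero-freeness as a black box, so any larger region can be substituted. For example, for Pauli Hamiltonians with coefficients of modulus at most $1$ and strength $J$, the function $Z_{H,I}$ has no zeros in a disc of radius $\Theta(1/\max\{J,\sqrt{Jk}\})$, by~\cite{PZC}. For fixed $k$ we obtain a deterministic approximation scheme in every smaller concentric disc. The randomized algorithm of~\cite{PZC} keeps the advantage of being polynomial in $k$.

\appendix

\section{Proof of Lemma~\ref{lem:polymer}}\label{app:polymer}

Fix $|z|\le1$ and put $\Delta=1/(2\e^2k)$. For nonempty $X\subseteq V$, let $\phi(X)$ be the sum of $z^r\psi(\jj)/r!$ over all $r\ge1$ and all connected tuples $\jj$ of length $r$ with $\bigcup_iS_{j_i}=X$.

There are $r^{r-1}$ rooted trees on $\{1,\dots,r\}$. Fix one of them, and consider the tuples whose overlap graph contains it and whose root term contains $v$. The sum of $\prod_ix_{j_i}$ over these tuples is at most $\Delta(k\Delta)^{r-1}$. Since $|X|\le kr$, we get
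\begin{equation}\label{eq:GK}
\sum_{X\ni v}|\phi(X)|\Big(1+\frac1k\Big)^{|X|}\le\sum_{r\ge1}\frac{r^{r-1}}{r!}\,\Delta(k\Delta)^{r-1}\e^r\le\frac1k\sum_{r\ge1}(\e^2k\Delta)^r=\frac1k .
\end{equation}

For $U\subseteq V$, let $F_U$ be the sum of $\prod_i\phi(X_i)$ over all families of disjoint nonempty subsets $X_i$ of $U$. Splitting each tuple into its components shows that $F$ converges absolutely and equals $F_V$. For $v\in U$ we have
\[
F_U=F_{U\setminus\{v\}}+\sum_{v\in X\subseteq U}\phi(X)F_{U\setminus X}.
\]
We show by induction on $|U|$ that $F_U\ne0$ and $|F_U/F_{U\setminus\{v\}}-1|\le1/(k+1)$. The induction hypothesis gives $|F_{U\setminus X}/F_{U\setminus\{v\}}|\le(1+1/k)^{|X|-1}$, and~\eqref{eq:GK} then gives the claim. So $\log F$ is a sum of $n$ principal logarithms, each of modulus at most $\ln(1+1/k)\le1$. \qed

\section{From \texorpdfstring{$3$}{3}-SAT to Sparse CSPs}\label{app:sat}

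The following routing argument is known; it goes back to Marx~\cite{Marx} (see also~\cite{KMPS}). We include it because we need it with a growing number of constraints.

Let $K\ge2$ be a power of two of order $\sqrt{N/\log N}$. The Bene\v s network has $K$ inputs, $K$ outputs and $4K\log_2K$ edges. Every matching between its inputs and outputs can be routed along vertex-disjoint paths, which can be found in polynomial time~\cite[Section~3.2]{Lei}.

By the standard reduction, we may assume that the formula has $O(N)$ variables and clauses, and that each variable occurs at most three times. Distribute the variables evenly among the inputs, and the clauses evenly among the outputs. The occurrences of variables in clauses then form a bipartite multigraph of maximum degree $s=O(N/K)$. Split it into $s$ matchings, and route each matching.

The CSP has one variable with values in $\{0,1\}^s$ for each vertex of the network, and one constraint for each edge. The constraint requires the $i$-th bits at the two ends to agree whenever a path of the $i$-th matching uses the edge. At an input, we also require that bits representing the same Boolean variable agree. At an output, we require that the bits satisfy the clauses placed there. These unary conditions are added to the constraint of an incident edge. The CSP is satisfiable exactly when the formula is, and both $B=4K\log_2K$ and $\log_2Q=s$ are $O(\sqrt{N\log N})$.

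\end{document}
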